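\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Tw}{\mathfrak{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Boolean complexes with twists and multiplicities]{Homotopy Type of Boolean Complexes with Twists and Multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ragnarsson and Tenner proved that the boolean complex of a Coxeter system is homotopy equivalent to a wedge of top dimensional spheres, and Hultman and Umutabazi proved the analogue for involutions in a class of systems that includes the finite ones. In this paper the theorem is extended to the twisted involutions of every Coxeter system, with a formula for the number of spheres. These complexes are homotopy Cohen--Macaulay, but need not be shellable. The theorem is also extended by allowing each generator, or each conjugacy class of generators, to occur a prescribed number of times. For even Coxeter systems the multiplicities may be arbitrary, and the number of spheres is read from the growth series. An example of rank nine shows that the statement with arbitrary multiplicities is false for general Coxeter systems.
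\end{abstract}

\maketitle

\section{Introduction}

An element of a Coxeter system $(W,S)$ is boolean if it can be written without repeating a generator. Under the Bruhat order, these elements are the faces of a regular cell complex $\Delta(W,S)$, the \emph{boolean complex}. Ragnarsson and Tenner \cite{rt} proved that it is homotopy equivalent to a wedge of $\beta(G)$ spheres of dimension $|S|-1$, where the \emph{boolean number} $\beta(G)$ is computed by an edge recursion from the Coxeter graph $G$. When $G$ is complete, $\Delta(W,S)$ is Farmer's complex of injective words \cite{farmer}. Jonsson and Welker \cite{jw} showed that $\Delta(W,S)$ is shellable, and a basis for its homology appears in \cite{rt2}. We extend the theorem of \cite{rt} in two directions.

The first is to replace $W$ by the twisted involutions for an involutive automorphism $\theta$ of $(W,S)$. Their Bruhat order includes as special cases the Bruhat order on any Coxeter group and the order on its involutions. The closest earlier work is that of Hultman and Umutabazi \cite{hu}, who treat $\theta=\id$. They obtain a wedge of spheres for a class of systems that contains the finite ones, by an induction along a path at one end of the Coxeter graph. We prove the result for all $(W,S)$ and all $\theta$, and count the spheres.

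The second direction is to allow repetition. Given $\mu\in\N^S$, the elements having a reduced word in which each $s$ occurs at most $\mu_s$ times are the faces of a regular cell complex $\Delta_\mu(W)$. The boolean complex is the case $\mu=(1,\dots,1)$.

\begin{example}
Let $W$ be the infinite dihedral group on generators $s$ and $t$. For $\mu=(1,1)$ the maximal faces are $st$ and $ts$, and $\Delta_\mu(W)$ is a circle. For $\mu=(2,1)$ the face $sts$ fills this circle to a disc. For $\mu=(2,2)$ the maximal faces are $stst$ and $tsts$, and the complex is a $3$-sphere.
\end{example}

The natural guess is that $\Delta_\mu(W)$ is always homotopy equivalent to a wedge of spheres of dimension $\sum_s\mu_s-1$. We prove this for every Coxeter system without odd labels. We prove it for all Coxeter systems when conjugate generators share a common bound. We also show that the guess is false in general.

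Section~\ref{sec:defs} defines the complexes, and Section~\ref{sec:main} states the results. Section~\ref{sec:tools} collects the tools from topology and polymatroid theory that are used in the proofs in Section~\ref{sec:proof}. Some explicit homotopy types are computed in Section~\ref{sec:cors}. The counterexamples are in Section~\ref{sec:limits}, and Section~\ref{sec:questions} lists what is left open.

\section{Motivation and definitions}\label{sec:defs}

Throughout, $(W,S)$ is a Coxeter system with $S$ finite and nonempty, $e$ is the identity, and $m(s,t)$ is the order of $st$. The Coxeter graph $G$ has an edge labeled $m(s,t)$ whenever $m(s,t)\ge3$. See \cite{bb} for background. For a finite set $I$, we order $\N^I$ coordinatewise and write $|c|$ for the sum of the coordinates of $c$. The unit vectors are $\ep_i$, and $\ep_J=\sum_{i\in J}\ep_i$.

\begin{defn}
Let $\theta$ be an automorphism of $W$ with $\theta(S)=S$ and $\theta^2=\id$. The set of \emph{twisted involutions} is $\Tw(\theta)=\{w\in W:\theta(w)=w^{-1}\}$, with the order induced by the Bruhat order. For $w\in\Tw(\theta)$ and $s\in S$, set
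\[
w\cdot s=\begin{cases} ws&\text{if }\theta(s)ws=w,\\ \theta(s)ws&\text{otherwise.}\end{cases}
\]
A word $s_1\cdots s_k$ is an \emph{expression} for $(\cdots(e\cdot s_1)\cdots)\cdot s_k$. Every twisted involution $w$ has an expression. The shortest ones are \emph{reduced}, and their length is the \emph{rank} $\rho(w)$. We write $D(w)$ for the set of right descents of $w$.
\end{defn}

The study of this poset goes back to Richardson and Springer \cite{rs}. We use the following facts.

\begin{thm}[see {\cite[\S\S3--4]{hultman} and \cite[\S2]{hh}}]
Let $u,w\in\Tw(\theta)$ and $s\in S$.
\begin{enumerate}
\item[(F1)] We have $(w\cdot s)\cdot s=w$. If $s\in D(w)$, then $w$ covers $w\cdot s$, and otherwise $w\cdot s$ covers $w$. Moreover, $s\in D(w)$ if and only if some reduced expression for $w$ ends in $s$.
\item[(F2)] If $s\in D(w)$, then from any reduced expression for $w$ one can delete a letter to obtain a reduced expression for $w\cdot s$.
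\item[(F3)] If $u\le w$ and $s\in D(w)$, then $u\cdot s\le w$.
\item[(F4)] Given a reduced expression for $w$, we have $u\le w$ if and only if one of its subwords is a reduced expression for $u$.
\item[(F5)] The poset is graded by $\rho$. For $u<w$, the order complex of the open interval $(u,w)$ is a sphere of dimension $\rho(w)-\rho(u)-2$.
\end{enumerate}
\end{thm}

Let $w*s$ be the larger of $w$ and $w\cdot s$. Then $s\in D(w*s)$, so (F3) shows that the map $w\mapsto w*s$ preserves order.

By (F5) and \cite{bjorner}, every nonempty finite order ideal of $\{w:w\ge v\}$ is the face poset of a regular cell complex. Here $v$ is the empty cell, and $w$ is a cell of dimension $\rho(w)-\rho(v)-1$. We do not distinguish between a complex and its geometric realization.

\begin{defn}
A \emph{coloring} is a surjection $\kappa\colon S\to I$. The \emph{content} of a word $s_1\cdots s_k$ is $\sum_j\ep_{\kappa(s_j)}$, and $C(w)$ is the set of contents of the reduced expressions for $w$. For a nonempty finite order ideal $\Omega\subset\N^I$, put
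\[
\B_\Omega(\theta)=\{w\in\Tw(\theta):C(w)\cap\Omega\ne\emptyset\}.
\]
By (F4) this is a finite order ideal, and $\Delta_\Omega(\theta)$ denotes the corresponding cell complex. When $\Omega=\{c:c\le\mu\}$, we write $\B_\mu(\theta)$ and $\Delta_\mu(\theta)$.
\end{defn}

\begin{example}\label{ex:double}
The \emph{double} of $(W,S)$ is $W\times W$, with $\theta$ interchanging the factors. The map $w\mapsto(w^{-1},w)$ is a poset isomorphism from $W$ onto $\Tw(\theta)$. Under it, $(e,s)$ acts as right multiplication by $s$, and $(s,e)$ as left multiplication. Thus a reduced expression builds a reduced word by attaching letters at either end.

Given a coloring $\kappa$ of $S$, give both copies of $s$ the color $\kappa(s)$. Then $C(w)$ is the set of contents of the ordinary reduced words for $w$. In this case we write $\B_\mu(W)$ and $\Delta_\mu(W)$, and $w*s$ means the larger of $w$ and $ws$.
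\end{example}

\begin{defn}
A twisted involution $w$ is \emph{boolean} if the interval $[e,w]$ in $\Tw(\theta)$ is a boolean algebra. The boolean twisted involutions are the faces of the \emph{boolean complex} $\Delta(\theta)$.
\end{defn}

For a double, this is the complex of \cite{rt}. For $\theta=\id$, it is the complex of \cite{hu}.

Let $A$ be the set of elements of rank $1$ in $\Tw(\theta)$. The \emph{natural coloring} $S\to A$ is $\kappa(s)=e\cdot s$. Distinct generators $s$ and $t$ have the same natural color exactly when $\theta(s)=t$ and $m(s,t)=2$, and we then call them \emph{twins}. Let $\supp(w)$ be the set of elements of $A$ below $w$. The next lemma is due to Hultman and Vorwerk \cite{hv} when $\theta=\id$.

\begin{lem}\label{lem:boolean}
Use the natural coloring. A twisted involution $w$ is boolean if and only if it has an expression with no repeated color. Such an expression is reduced, and every reduced expression for $w$ then has content $\ep_{\supp(w)}$. For $J\subseteq\supp(w)$, deleting the letters with colors outside $J$ gives the unique element $w|_J\le w$ with support $J$.
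\end{lem}

\begin{proof}
By (F4), $\supp(w)$ is the set of colors in any reduced expression for $w$. If $w$ is boolean, then $|\supp(w)|=\rho(w)$, so no color is repeated.

Conversely, suppose that $s_1\cdots s_k$ repeats no color. By induction, $s_1\cdots s_{k-1}$ is a reduced expression for an element whose support omits $\kappa(s_k)$. By (F1), $s_k$ is not a descent of that element, so the whole word is reduced. The same applies to each subword, and different subwords have different supports. Hence (F4) identifies $[e,w]$ with the lattice of subsets of $\supp(w)$.
\end{proof}

Thus $\Delta(\theta)=\Delta_{(1,\dots,1)}(\theta)$ for the natural coloring. More generally, a simplicial complex $\Sigma$ on $A$ can be viewed as an order ideal of $0/1$ vectors. Then $\Delta_\Sigma(\theta)$ consists of the boolean elements with support in $\Sigma$.

\section{Main results}\label{sec:main}

As in \cite{rt}, we write $b\cdot\Sp^r$ for a wedge of $b$ spheres of dimension $r$, which is a point when $b=0$.

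\begin{defn}
A set $C\subset\N^I$ of vectors with equal coordinate sums is \emph{M-convex} if, whenever $a,b\in C$ and $a_i>b_i$, there is a $j$ with $a_j<b_j$ such that $a-\ep_i+\ep_j$ and $b+\ep_i-\ep_j$ both lie in $C$.
\end{defn}

In particular, a single vector is M-convex. Our general result is the following.

\begin{thm}\label{thm:main}
Fix $(W,S)$, $\theta$, a coloring $S\to I$, and a nonzero $\mu\in\N^I$. Suppose that $\{c\in C(w):c\le\mu\}$ is M-convex for every $w\in\B_\mu(\theta)$. Then
\[
\Delta_\mu(\theta)\simeq\beta_\mu\cdot\Sp^{|\mu|-1},\qquad\text{where}\quad
\beta_\mu=\sum_{w\in\B_\mu(\theta)}(-1)^{|\mu|-\rho(w)}.
\]
\end{thm}

The hypothesis always holds for the boolean complex. To count the spheres in that case we need some terminology.

\begin{defn}
A pair $\{s,t\}\subseteq S$ is \emph{special} if either $\theta(s)=t$ and $m(s,t)\in\{2,3,4\}$, or $\theta$ fixes $s$ and $t$ and $m(s,t)=3$. A family $\F$ of special pairs is \emph{separated} if the pairs are disjoint and no edge of $G$ joins two different pairs. With the natural coloring, and $x^J=\prod_{a\in J}x_a$ for $J\subseteq A$, set
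\[
P(x)=\sum_{U}(-1)^{|U|}\prod_{s\in U}x_{\kappa(s)},\qquad
R(x)=\sum_{\F}(-1)^{|\F|}x^{\kappa(\bigcup\F)}.
\]
Here $U$ runs over the independent sets of $G$ and $\F$ over the separated families, including the empty ones.
\end{defn}

The \emph{link} of a face $v$ is the complex whose face poset consists of the faces $w\ge v$. A pure complex is \emph{homotopy Cohen--Macaulay} if every link, including that of the empty face, is $(r-1)$-connected, where $r$ is the dimension of that link.

\begin{thm}\label{thm:boolean}
Let $(W,S)$ and $\theta$ be arbitrary.
\begin{enumerate}
\item[(a)] We have $\Delta(\theta)\simeq\beta(\theta)\cdot\Sp^{|A|-1}$, where $\beta(\theta)$ is the coefficient of $x^A$ in
\[
\frac{R(x)}{P(x)\prod_{a\in A}(1+x_a)}.
\]
\item[(b)] The complex $\Delta(\theta)$ is homotopy Cohen--Macaulay. So is $\Delta_\Sigma(\theta)$, for every homotopy Cohen--Macaulay simplicial complex $\Sigma$ on $A$.
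\end{enumerate}
\end{thm}

For doubles, part (a) gives the wedge of spheres of \cite{rt}, and part (b) is a theorem of Jonsson and Welker \cite{jw}. For $\theta=\id$, part (a) removes all restrictions on $(W,S)$ from the wedge theorem of \cite{hu}.

The next theorem allows arbitrary multiplicities.

\begin{thm}\label{thm:mult}
Let $(W,S)$ be arbitrary, let $\kappa\colon S\to I$ be a coloring, and let $\mu\in\N^I$ be nonzero.
\begin{enumerate}
\item[(a)] Suppose that $\kappa(s)=\kappa(t)$ whenever $m(s,t)$ is odd. Then all reduced words for $w\in W$ have the same content $c(w)$, and $\Delta_\mu(W)\simeq\beta_\mu\cdot\Sp^{|\mu|-1}$, where
\[
1+\sum_{\mu\neq0}\beta_\mu x^\mu=\frac{W(x)}{\prod_{i\in I}(1+x_i)},\qquad W(x)=\sum_{w\in W}x^{c(w)}.
\]
\item[(b)] If $|I|=2$, then $\Delta_\mu(\theta)$ is homotopy equivalent to a wedge of $(|\mu|-1)$-spheres for every $\theta$. In particular, so is $\Delta_\mu(W)$.
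\end{enumerate}
\end{thm}

The growth series $W(x)$ is a rational function that can be computed from the Coxeter graph \cite[Chapter~17]{davis}. If no label is odd, then (a) allows each generator its own color and its own bound. Since the boolean complex of $W$ does not depend on the labels, part (a) also contains the wedge of spheres of \cite{rt}.

One would like to replace ``Cohen--Macaulay'' by ``shellable'' in Theorem~\ref{thm:boolean}, as is possible for doubles, and to drop the hypotheses in Theorems~\ref{thm:main} and~\ref{thm:mult}. Neither can be done.

\begin{thm}\label{thm:limits}\
\begin{enumerate}
\item[(a)] If $G$ is the complete graph on four vertices with all labels $3$, then $\Delta(\id)$ is not shellable.
\item[(b)] There are a Coxeter system $(W,S)$ of rank $9$ and a vector $\mu\in\N^S$ with $|\mu|=43$ such that $\Delta_\mu(W)$ has dimension $42$, while $H_{41}(\Delta_\mu(W);\Z/2)\ne0$.
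\end{enumerate}
\end{thm}

\section{Connectivity and polymatroids}\label{sec:tools}

A space is $(-1)$-connected if it is nonempty, and every space is $q$-connected for $q\le-2$. We need the following standard facts about cell complexes.

\begin{lem}[see \cite{topmethods}]\label{lem:top}\
\begin{enumerate}
\item A retract of a $q$-connected complex is $q$-connected, and the suspension of a $q$-connected complex is $(q+1)$-connected.
\item If $X$ and $Y$ are subcomplexes with $X$ $q$-connected, $Y$ contractible, and $X\cap Y$ $(q-1)$-connected, then $X\cup Y$ is $q$-connected.
\item For $q\ge0$, a finite $(q-1)$-connected complex of dimension at most $q$ is homotopy equivalent to a wedge of $q$-spheres.
\item The independence complex of a matroid of rank $d$ is $(d-2)$-connected.
\end{enumerate}
\end{lem}

M-convexity enters only through the next lemma. It is a topological form of the known fact that polymatroidal ideals have linear resolutions \cite{ht}.

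\begin{lem}\label{lem:poly}
Let $Q\subset\N^I$ be a nonempty M-convex set of vectors with coordinate sum $d$. Then the simplicial complex
\[
K=\{J\subseteq I:\ep_J\le q\text{ for some }q\in Q\}
\]
is $(d-2)$-connected.
\end{lem}

\begin{proof}
The order ideal $\Pi\subset\N^I$ generated by $Q$ is a discrete polymatroid \cite[Theorem~2.3]{herzoghibi}. That is, if $a,b\in\Pi$ and $|a|<|b|$, then $a+\ep_j\in\Pi$ for some $j$ with $a_j<b_j$. Restricting this to $0/1$ vectors shows that $K$ is the independence complex of a matroid. If its rank is $d$, we are done.

Otherwise, let $J$ be a facet of $K$, so that $|J|<d$. Then $b=\ep_J+\ep_i$ lies in $\Pi$ for some $i$, and $i\in J$ because $J$ is maximal. For any facet $J'$ we have $|J'|<|b|$. Hence $\ep_{J'}+\ep_j\in\Pi$ for some $j$ with $(\ep_{J'})_j<b_j$. Since $J'$ is maximal, $j\in J'$. Therefore $b_j=2$, and $j=i$. Thus every facet contains $i$, and $K$ is a cone.
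\end{proof}

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:boolean} and~\ref{thm:mult}}\label{sec:proof}

We enlarge the complex by adjoining one new vertex for each color. The connectivity of the enlarged complex is easy to bound, and the operations $w\mapsto w*s$ retract it onto the original one. The underlying idea, that appending a letter cones off a subcomplex, is familiar from homological treatments of injective words such as \cite{kerz,gan}.

\subsection{Enlarging the complex}

For $w\in\B_\Omega(\theta)$, define the simplicial complex
\[
K_w=\{J\subseteq I:c+\ep_J\in\Omega\text{ for some }c\in C(w)\}.
\]
When $\Omega=\{c:c\le\mu\}$, this is the upper Koszul complex in degree $\mu$, in the sense of \cite{ms}, of the ideal $(x^c:c\in C(w))$. If $u\le w$, then by (F4) each vector of $C(w)$ dominates a vector of $C(u)$, and so $K_w\subseteq K_u$.

\begin{prop}\label{prop:key}
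Let $v\in\B_\Omega(\theta)$ and $d\in\Z$, and put $\mathcal P=\{w\in\B_\Omega(\theta):w\ge v\}$. Suppose that
\begin{enumerate}
\item each vertex $i$ of $K_v$ is the color of some generator $s_i\notin D(v)$, and
\item $K_w$ is $(d-\rho(w)-2)$-connected for every $w\in\mathcal P$.
\end{enumerate}
Then the complex $X$ with face poset $\mathcal P$ is $(d-\rho(v)-2)$-connected.
\end{prop}

\begin{proof}
The join of $X$ with the simplex on $I$ is a regular cell complex with face poset $\mathcal P\times2^I$. The set
\[
\mathcal Q=\{(w,J):w\in\mathcal P,\ J\in K_w\}
\]
is an order ideal in this poset, so it defines a subcomplex $Y$.

We first show that $X$ is a retract of $Y$. Order $I$ linearly. For $(w,J)\in\mathcal Q$ with $J=\{i_1<\dots<i_k\}$, set
\[
r(w,J)=(\cdots(w*s_{i_1})*\cdots)*s_{i_k}.
\]
Take a reduced expression for $w$ whose content $c$ satisfies $c+\ep_J\in\Omega$. Appending those $s_{i_j}$ that raise the rank gives a reduced expression for $r(w,J)$ of content at most $c+\ep_J$. Thus $r(w,J)\in\mathcal P$.

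Each map $u\mapsto u*s$ preserves order and satisfies $u\le u*s$, so $r$ preserves order. Moreover, $r(w,\emptyset)=w$, and $r(v,\{i\})>v$ by (1). Hence $r$ maps $\mathcal Q\setminus\{(v,\emptyset)\}$ to $\mathcal P\setminus\{v\}$, and it is a left inverse of $w\mapsto(w,\emptyset)$. The order complexes of these two posets are the barycentric subdivisions of $Y$ and $X$, so $X$ is a retract of $Y$.

It remains to show that $Y$ is $q$-connected, where $q=d-\rho(v)-2$. Build $Y$ by adding the cells $(w,J)$ for one $w$ at a time, following a linear extension of $\mathcal P$. The first stage is $K_v$, which is $q$-connected by (2).

Now let $w>v$ and $k=\rho(w)-\rho(v)$. The stage for $w$ adds the join of $K_w$ with the closed $(k-1)$-cell $w$, which is contractible. Since $K_w\subseteq K_u$ for $u<w$, this join meets the previous stage exactly in the join of $K_w$ with the boundary of $w$. That intersection is the $(k-1)$-fold suspension of $K_w$. By (2), its connectivity is at least
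\[
(d-\rho(w)-2)+(k-1)=q-1.
\]
By Lemma~\ref{lem:top}, every stage is $q$-connected. Hence so are $Y$ and its retract $X$.
\end{proof}

\subsection{Counting boolean elements}

In this subsection we use the natural coloring. Hansson and Hultman \cite[Theorem~4.1]{hh} list moves that preserve a twisted involution and connect all of its reduced expressions. The only moves on their list that apply to a word with no repeated color are these:
\begin{enumerate}
\item[(M1)] interchange two adjacent commuting letters;
\item[(M2)] replace the first letter by its twin;
\item[(M3)] interchange the first two letters, if they form a special pair.
\end{enumerate}
By Lemma~\ref{lem:boolean}, these moves connect all reduced expressions for a boolean element. Note that every special pair is $\theta$-stable and is a union of color classes. Note also that a generator with a twin lies in no other special pair.

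Say that two distinct generators \emph{clash} if they are twins or do not commute.

\begin{lem}\label{lem:clash}
Let $w$ be boolean, and suppose that $s,t\in D(w)$ clash. Then $\{s,t\}$ is special. Moreover, if $\kappa(r)\in\supp(w)\setminus\{\kappa(s),\kappa(t)\}$, then $r$ commutes with both $s$ and $t$.
\end{lem}

\begin{proof}
If $J$ contains $\kappa(s)$ and $\kappa(t)$, then $w|_J$ has a reduced expression ending in $s$ and another ending in $t$. So we may discard all colors not under discussion. Once $\{s,t\}$ is known to be $\theta$-stable, we may also replace $r$ by its twin, if it has one.

Suppose first that $s$ and $t$ are twins, and restrict to $\kappa(s)$ and $\kappa(r)$. Some move changes $s$ into $t$, so we may assume that $sr$ and $tr$ are expressions for the restricted element. If $r$ does not commute with $t$, say, then $\theta(r)$ does not commute with $s$. The moves can then reach at most the words
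\[
tr,\quad sr,\quad rs,\quad \theta(r)s.
\]
None of these ends in $t$, a contradiction.

Now suppose that $s$ and $t$ do not commute, and restrict to their two colors. By (M2), $ts$ is an expression for the restricted element. If $\{s,t\}$ is not special, then the moves can reach at most
\[
ts,\quad \theta(t)s,\quad s\theta(t),\quad \theta(s)\theta(t),
\]
and the last three arise only if $t$ has a twin. Again no word ends in $t$. So $\{s,t\}$ is special, and neither $s$ nor $t$ has a twin.

Finally, restrict to $\kappa(s)$, $\kappa(t)$ and $\kappa(r)$. Some move changes the relative order of $s$ and $t$, so we may assume that $str$ and $tsr$ are expressions. If $r$ does not commute with $s$, say, then the moves can reach at most
\[
tsr,\quad str,\quad srt,\quad rst.
\]
Here the last word arises only if $\{r,s\}$ is special, in which case $r$ has no twin. None of these words ends in $s$, a contradiction.
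\end{proof}

The next proof adapts the inversion argument of Cartier and Foata \cite{cf}.

\begin{lem}\label{lem:count}
Let $B(x)=\sum_w x^{\supp(w)}$, where $w$ runs over the boolean twisted involutions. Then $B(x)P(x)\equiv R(x)$ modulo the squares of the variables.
\end{lem}

\begin{proof}
The terms of $B(x)P(x)$ that survive are indexed by pairs $(u,U)$, where $u$ is boolean, $U\subseteq S$ contains no clashing pair, and $\kappa(U)\cap\supp(u)=\emptyset$. Appending the letters of $U$ to $u$ gives a boolean element $w$, and $U\subseteq D(w)$ by (M1).

Conversely, let $w$ be boolean and let $U\subseteq D(w)$ be clash-free. For $s\in U$, the element $w\cdot s$ is obtained from $w$ by deleting the color $\kappa(s)$, so the other members of $U$ are descents of $w\cdot s$. Removing them one at a time recovers a unique $u$. Therefore
\[
B(x)P(x)\equiv\sum_w x^{\supp(w)}\sum_{\substack{U\subseteq D(w)\\ U\text{ clash-free}}}(-1)^{|U|}.
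\]

By Lemma~\ref{lem:clash}, each descent of $w$ clashes with at most one other. So the inner sum is a product, with a factor $1-2$ for each clashing pair and a factor $1-1$ for each remaining descent. It vanishes unless $D(w)$ is the union of its clashing pairs. In that case the pairs form a separated family $\F$, and the inner sum is $(-1)^{|\F|}$. Also $\supp(w)=\kappa(\bigcup\F)$. Indeed, by Lemma~\ref{lem:clash}, letters of any other color could be moved to the end of a reduced expression, giving a descent outside $\bigcup\F$.

Conversely, let $\F$ be separated. In any word with content $\ep_{\kappa(\bigcup\F)}$, move (M1) brings the letters of any chosen pair to the front, where (M2) or (M3) applies. Hence exactly one boolean element has support $\kappa(\bigcup\F)$. Its descent set is $\bigcup\F$, and its clashing pairs are those of $\F$. Thus the surviving terms are the terms of $R(x)$.
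\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:key} with $\Omega=\{c:c\le\mu\}$, $v=e$ and $d=|\mu|$. Condition (1) holds because $D(e)=\emptyset$. For $w\in\B_\mu(\theta)$, the set
\[
Q=\{\mu-c:c\in C(w),\ c\le\mu\}
\]
is nonempty and M-convex, and its vectors have coordinate sum $d-\rho(w)$. The complex attached to $Q$ in Lemma~\ref{lem:poly} is $K_w$, which gives (2).

So $\Delta_\mu(\theta)$ is $(|\mu|-2)$-connected. Its dimension is at most $|\mu|-1$, and hence it is homotopy equivalent to a wedge of $(|\mu|-1)$-spheres. The reduced Euler characteristic gives their number.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boolean}]
By Lemma~\ref{lem:boolean}, Theorem~\ref{thm:main} applies to the natural coloring with $\mu=(1,\dots,1)$. The number of spheres is $\sum_w(-1)^{|A|-|\supp(w)|}$, summed over boolean $w$. This is the coefficient of $x^A$ in $B(x)/\prod_a(1+x_a)$, so (a) follows from Lemma~\ref{lem:count}.

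For (b), let $\Sigma$ be homotopy Cohen--Macaulay of dimension $d-1$. Letters of new colors can always be appended to a boolean element, so $\Delta_\Sigma(\theta)$ is pure of dimension $d-1$. For each face $w$, the complex $K_w$ is the link of $\supp(w)$ in $\Sigma$, which is $(d-\rho(w)-2)$-connected. For any face $v$, a vertex of $K_v$ is a color outside $\supp(v)$, so no generator of that color is a descent of $v$. Proposition~\ref{prop:key} now shows that the link of $v$, which has dimension $d-\rho(v)-1$, is $(d-\rho(v)-2)$-connected. Taking $\Sigma$ to be the full simplex gives $\Delta(\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
Any two reduced words for $w\in W$ are connected by braid moves, and under the hypothesis of (a) these preserve content. So Theorem~\ref{thm:main} applies to the double of $W$. The resulting number $\sum_{c(w)\le\mu}(-1)^{|\mu|-|c(w)|}$ is the coefficient of $x^\mu$ in $W(x)/\prod_i(1+x_i)$.

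For (b), let $T(w)$ be the set of first coordinates of the vectors in $C(w)$. We claim that $T(w)$ is an interval of integers. This is clear for $w=e$; otherwise choose $s\in D(w)$. By induction on rank, applied to $w\cdot s$, the reduced expressions ending in $s$ contribute an interval $T'\subseteq T(w)$. By (F2), any reduced expression for $w$ can be changed into one ending in $s$ by deleting a letter and appending $s$. So every member of $T(w)$ is within distance $1$ of $T'$, which proves the claim.

Imposing $c\le\mu$ cuts out a subinterval. A set of consecutive lattice points on a line $c_1+c_2=\rho(w)$ is M-convex, so Theorem~\ref{thm:main} applies.
\end{proof}

\section{Corollaries to Theorems~\ref{thm:boolean} and~\ref{thm:mult}}\label{sec:cors}

For ordinary involutions, the number of spheres can be expressed through the boolean numbers of \cite{rt}, and so computed by their recursion. We take the boolean number of the empty graph to be $1$.

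\begin{cor}\label{cor:inv}
For every Coxeter system, $\Delta(\id)\simeq\beta(\id)\cdot\Sp^{|S|-1}$ with
\[
\beta(\id)=\sum_{\F}(-1)^{|\F|}\,\beta\Big(G\setminus\bigcup\F\Big),
\]
where $\F$ runs over the induced matchings of $G$ whose edges all have label $3$.
\end{cor}

\begin{proof}
Let $P_G(x)=\sum_U(-1)^{|U|}x^U$, summed over the independent sets of $G$. For the double of $W$ we have $P=P_G^2$. Its special pairs are the pairs of twins, so $R=P_G$. Thus $\beta(G)$ is the coefficient of $x^S$ in $1/(P_G\prod_s(1+x_s))$. Setting variables equal to zero shows that the coefficient of $x^J$ in this series is the boolean number of the subgraph induced on $J$. For $\theta=\id$ we have $P=P_G$, and the separated families are the stated matchings. The formula follows from Theorem~\ref{thm:boolean}(a).
\end{proof}

For example, this gives $4-5+1=0$ in type $E_6$ and $2-2=0$ in type $F_4$, in agreement with \cite{hu}. The graphs in the next corollary have no leaves, so the path induction of \cite{hu} does not reach them.

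\begin{cor}
Let $n\ge3$, and let all edge labels be $3$.
\begin{enumerate}
\item If $G$ is the complete graph on $n$ vertices, then $\beta(\id)=d_n-\binom n2d_{n-2}$, where $d_n$ is the number of derangements of $n$ objects.
\item If $G$ is the $n$-cycle, so that $W$ has type $\widetilde A_{n-1}$, then $\beta(\id)=p_n-1$. Here $p_n$ is the Perrin sequence, given by $(p_0,p_1,p_2)=(3,0,2)$ and $p_n=p_{n-2}+p_{n-3}$.
\end{enumerate}
\end{cor}

\begin{proof}
We use three values from \cite{rt}. The complete graph has boolean number $d_n$. The $n$-cycle has boolean number $L_n-2$, where $L_n$ is the Lucas number. The boolean numbers of nonempty paths have generating function $x^2/(1-x-x^2)$.

An induced matching in a complete graph has at most one edge, which proves (1). A nonempty induced matching cuts the cycle into blocks, each consisting of a matched edge followed by a nonempty path. The signed generating function of a block is $g=-x^4/(1-x-x^2)$. Marking the block that contains a fixed vertex shows that the nonempty matchings contribute the coefficient of $x^n$ in $xg'/(1-g)$. Since
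\[
1-g=\frac{(1-x)(1-x^2-x^3)}{1-x-x^2},
\]
that coefficient is $1+p_n-L_n$. Adding $L_n-2$ proves (2).
\end{proof}

The appearance of derangements for complete graphs extends to all multiplicities.

\begin{cor}
Suppose that $m(s,t)=\infty$ for all $s\ne t$, and let $\mu\in\N^S$ be nonzero. Fix a word of content $\mu$. Then $\Delta_\mu(W)\simeq d_\mu\cdot\Sp^{|\mu|-1}$, where $d_\mu$ is the number of words of content $\mu$ that differ from the fixed word in every position.
\end{cor}

\begin{proof}
The elements of $W$ are the words with no two equal adjacent letters, so $W(x)=\big(1-\sum_sx_s/(1+x_s)\big)^{-1}$. Hence
\[
\frac{W(x)}{\prod_s(1+x_s)}=\frac1{1-e_2(x)-2e_3(x)-3e_4(x)-\cdots},
\]
where the $e_k$ are the elementary symmetric polynomials. This is MacMahon's generating function for the numbers $d_\mu$ \cite{macmahon}, and Theorem~\ref{thm:mult}(a) applies.
\end{proof}

Multiset derangements also count spheres for a different family of posets, the Rees products studied in \cite{lsw}.

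\section{Proof of Theorem~\ref{thm:limits}}\label{sec:limits}

\subsection{A boolean complex that is not shellable}

A shelling of a pure complex orders its facets so that each facet after the first meets the union of the earlier ones in a union of faces of codimension one.

\begin{proof}[Proof of Theorem~\ref{thm:limits}(a)]
The only available move interchanges the first two letters. So an edge of $\Delta(\id)$ is determined by its two letters, and a triangle by its three letters together with a \emph{mark}, its last letter. A facet $abcd$ contains all six edges of the complex. It has three triangles marked $d$, and one other triangle, whose letters are $a,b,c$.

Suppose that there is a shelling, and that its first facet ends in $d$. Let $F$ be the first facet that ends in a letter $d'\ne d$. The intersection of $F$ with the earlier facets contains all six edges. Two triangles of $F$ cover only five edges, so this intersection contains at least three triangles, of which at least two are marked $d'$. But all earlier facets end in $d$. The only triangle marked $d'$ that they can contain is the one with letters $S\setminus\{d\}$. This is a contradiction.
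\end{proof}

\subsection{Homology below the top dimension}

The construction was suggested by the fact that a product of ideals with linear resolutions need not have a linear resolution \cite{ch}.

Let $W_0$ be the Coxeter group on $S_0=\{1,2,1',2',3,4,5,6\}$ whose graph is the union of the two paths
\[
1-2-3-4-5-6\qquad\text{and}\qquad 1'-2'-3-4-5-6,
\]
with all labels $3$. These paths generate parabolic subgroups $V_1$ and $V_2$ of type $A_6$, with longest elements $w_0$ and $w_0'$ of length $21$. Color the generators of $W_0\times W_0$, and of its parabolic subgroup $V=V_1\times V_2$, by their names in $S_0$. Define $\nu\in\N^{S_0}$ by
\[
\nu_1=\nu_2=\nu_{1'}=\nu_{2'}=5,\qquad(\nu_3,\nu_4,\nu_5,\nu_6)=(7,7,5,3),
\]
so that $|\nu|=42$.

\begin{lem}\label{lem:sphere}
The ideal $\B_\nu(V)$ consists of all elements of $V$ except $(w_0,w_0')$. Thus $\Delta_\nu(V)$ is a sphere of dimension $40$.
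\end{lem}

\begin{proof}
View $V_1$ as the symmetric group on seven entries, with the letter $i$ interchanging the entries in positions $i$ and $i+1$. A reduced word interchanges each pair of entries at most once. The letters $1$ and $2$ interchange pairs lying within the first three positions. There are three such pairs at the start, each letter $3$ creates at most two more, and no other letter creates any. So the content $c$ of a reduced word satisfies
\[
c_1+c_2\le2c_3+3,
\]
and likewise in $V_2$.

The element $(w_0,w_0')$ has length $42$, so a reduced word for it of content at most $\nu$ would have content exactly $\nu$. By the inequality, each factor would use the color $3$ at least four times. This contradicts $\nu_3=7$.

It remains to show that every element covered by $(w_0,w_0')$ lies in $\B_\nu(V)$. Direct multiplication shows that the following are reduced words for $w_0$:
\[
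\begin{array}{ll}
1\ 21\ 321\ 4321\ 54321\ 654321, &\text{of content }(6,5,4,3,2,1),\\
121\ 4321\ 54321\ 654321\ 654, &\text{of content }(5,4,3,4,3,2).
\end{array}
\]
In the first word, the last letter of the $k$th block interchanges the entries $k$ and $k+1$. Deleting it gives a word of length $20$ for the product of the generator $k$ with $w_0$. Hence each of the six elements covered by $w_0$ has a reduced word of content $(5,5,4,3,2,1)$. Pairing this with the second word, read in $V_2$, gives content $\nu-\ep_{2'}$. The same argument applies with the factors interchanged.

The last assertion of the lemma follows from (F5).
\end{proof}

From now on, chains have coefficients in $\Z/2$, so the boundary of a cell is the sum of the cells that it covers. Let $\gamma$ be the sum of the elements covered by $(w_0,w_0')$. This is the fundamental cycle of the sphere $\Delta_\nu(V)$.

\begin{lem}\label{lem:retract}
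The cycle $\gamma$ is not a boundary in $\Delta_\nu(W_0\times W_0)$.
\end{lem}

\begin{proof}
For $u\in W_0$, there is a largest element $\pi_i(u)$ of $V_i$ below $u$; see \cite{bfl}. The maps $\pi_i$ preserve order. Given $(u,v)\in\B_\nu(W_0\times W_0)$, define $(\bar u,\bar v)\in V$ as follows.
\begin{itemize}
\item To get $\bar u$, start with $\pi_1(u)$, and apply $*1$ if $1\le v$, and then $*2$ if $2\le v$.
\item To get $\bar v$, start with $\pi_2(v)$, and apply $*1'$ if $1'\le u$, and then $*2'$ if $2'\le u$.
\end{itemize}
The map $(u,v)\mapsto(\bar u,\bar v)$ preserves order and fixes every element of $\B_\nu(V)$. Only $(e,e)$ is sent to $(e,e)$.

Choose reduced words for $u$ and $v$ with total content at most $\nu$. Then $\pi_1(u)$ and $\pi_2(v)$ have reduced words that are subwords of these. They omit every $1'$ and $2'$ of $u$, and every $1$ and $2$ of $v$. Each appended letter replaces an omitted letter of the same color, so $(\bar u,\bar v)\in\B_\nu(V)$. Thus $\Delta_\nu(V)$ is a retract of $\Delta_\nu(W_0\times W_0)$, and the inclusion is injective on homology.
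\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits}(b)]
Let $S=S_0\cup\{z\}$, with $m(z,s)=\infty$ for all $s\in S_0$. Give each generator its own color, and put $\mu=\nu+\ep_z$.

Take the word for an element covered by $w_0$ from the proof of Lemma~\ref{lem:sphere}. Follow it by $2'$, then $z$, and then the second word for $w_0'$. The result is a reduced word of content $\mu$, so $\Delta_\mu(W)$ has dimension $42$.

Since $W$ is the free product of $W_0$ and $\langle z\rangle$, the elements of $\B_\mu(W)$ that involve $z$ are uniquely of the form $uzv$ with $(u,v)\in\B_\nu(W_0\times W_0)$. By the subword property, this correspondence is an isomorphism of posets. So the rule that sends $uzv$ to $(u,v)$, and every cell not involving $z$ to $0$, is a chain map $\varphi$ of degree $-1$ to the augmented chain complex of $\Delta_\nu(W_0\times W_0)$.

Consider $h=w_0zw_0'$, which has length $43$. The generator $3$ is a right descent of $w_0$ and a left descent of $w_0'$. Hence every element below $h$ that does not involve $z$ has length less than $42$. The elements covered by $h$ are therefore the $uzv$ with $(u,v)$ covered by $(w_0,w_0')$. By Lemma~\ref{lem:sphere}, these all lie in $\B_\mu(W)$.

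Their sum is the boundary of $h$ in the complex with face poset $[e,h]$, so it is a $41$-dimensional cycle in $\Delta_\mu(W)$. Its image under $\varphi$ is $\gamma$. By Lemma~\ref{lem:retract}, it is not a boundary.
\end{proof}

\begin{rem}\label{rem:four}
The proof of Lemma~\ref{lem:sphere} also works for the four colors $\{1,2\}$, $\{1',2'\}$, $\{3\}$, $\{4,5,6\}$, with bounds $(10,10,7,15)$. So Theorem~\ref{thm:mult}(b) fails for four colors, even in the finite group of type $A_6\times A_6$.
\end{rem}

\section{Further questions}\label{sec:questions}

The results above settle the homotopy type of the boolean complex for all $(W,S)$ and $\theta$. For higher multiplicities they give sufficient conditions and a counterexample, but not a classification.

\begin{question}
For which Coxeter systems is $\Delta_\mu(W)$ a wedge of $(|\mu|-1)$-spheres, up to homotopy, for all nonzero $\mu\in\N^S$? Every system without odd labels has this property. Do the symmetric groups?
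\end{question}

\begin{question}
Does Theorem~\ref{thm:mult}(b) hold for three colors? By Remark~\ref{rem:four}, this is the first undecided number.
\end{question}

\begin{question}
For which $(W,S)$ and $\theta$ is $\Delta(\theta)$ shellable? The complex is contractible exactly when $\beta(\theta)=0$. Can this condition be read directly from the Coxeter graph, as it can for doubles \cite{rt}?
\end{question}

\end{document}
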